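\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Numerically trivial foliations and their singular sets]{Numerically
trivial foliations, their singular sets and the numerical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eckl (math.AG/0508340) stated that the leaves of the numerically trivial
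foliation of a pseudo-effective class have codimension at least the numerical
dimension, and that for an abundant line bundle this foliation is the
Kodaira-Iitaka fibration. We show that the first statement is false as it
stands, already for a nef line bundle on a projective threefold. It becomes
true, with a very short proof, when test forms may meet the singular set of the
foliation. We prove the second statement in full, for both definitions, without
using unions of foliations or Eckl's Key Lemma.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\noindent Boucksom, Demailly, P\u{a}un and Peternell \cite{BDPP13} measure the
positivity of a pseudo-effective class by its moving self-intersections. Let
$(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n\geq 2$,
and let $\alpha\in H^{1,1}(X,\mathbb{R})$ be pseudo-effective. We write
$\alpha[-\eps\omega]$ for the set of closed currents $T\geq-\eps\omega$ in
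$\alpha$, and $T_{ac}$ for the absolutely continuous part of $T$.

\begin{Def}\label{nu-def}
For $0\leq p\leq n$ put
\[ m_p=\lim_{\eps\downarrow0}\ \sup_T\int_X(T_{ac}+\eps\omega)^p\wedge
   \omega^{n-p}, \]
the supremum being over the $T\in\alpha[-\eps\omega]$ with analytic
singularities. The numerical dimension $\nu(\alpha)$ is the largest $p$ with
$m_p>0$.
\end{Def}

\noindent Eckl proposed to compare $\nu(\alpha)$ with the codimension of a
foliation along which $\alpha$ is trivial. In \cite{Eck04} he used integrals
over disks in the leaves, and obtained a bound for foliations with isolated
singularities. In \cite{Eck05} he passed to the following notion, in order to
treat all singularities. A foliation is a saturated involutive subsheaf
$\F\subset T_X$. It is a subbundle outside an analytic set $\Sing\F$, and
$N^\ast_\F\subset\Omega^1_X$ denotes the sheaf of $1$-forms vanishing on it.

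\begin{Def}[{\cite[Def.~0.6]{Eck05}}]\label{NT-def}
Let $1\leq p\leq n-1$. A \textbf{test form} for $\F$ is a smooth
$(n-p,n-p)$-form $u$, compactly supported in $X-\Sing\F$, such that
$u\wedge\Lambda^{p,p}N^\ast_\F=0$. The foliation is \textbf{numerically
trivial} if every test form satisfies
\[ (NT)_u\qquad\qquad \lim_{\eps\downarrow0}\ \sup_T\int_X
   \left|(T_{ac}+\eps\omega)^p\wedge u\right|=0, \]
with $T$ as in Def.~\ref{nu-def}. A numerically trivial foliation which
contains all the others is called \textbf{the} numerically trivial foliation of
$\alpha$.
\end{Def}

\noindent The main theorem \cite[Thm.~0.7]{Eck05} asserts that the numerically
trivial foliation has codimension $\geq\nu(\alpha)$. It cannot be proved at
this strength:

\begin{thm}\label{counter-thm}
For every $n\geq3$ there is a nef line bundle $L$ on a projective $n$-fold such
that $\nu(L)=n-1$, while the numerically trivial foliation of $L$ exists and
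has codimension $n-2$.
\end{thm}

\noindent In these examples all the mass of $(T_{ac}+\eps\omega)^{n-1}$ moves
into $\Sing\F$, where no test form sees it. Eckl excludes such behaviour by
\cite[Thm.~2.6]{Eck05}, but that estimate is incorrect
(Remark~\ref{mass-rem}). If it held, Def.~\ref{NT-def} would be equivalent to
the following variant, which drops the restriction on supports and changes
nothing else (Lemma~\ref{test-lem}).

\begin{Def}\label{strong-def}
Let $\F$ have codimension $q$, let $1\leq p\leq n-1$, and put
$j=\max(q+1-p,0)$. An $(n-p,n-p)$-form is \textbf{elementary} over an open set
$W\subset X$ if it or its conjugate equals
\[ \theta_1\wedge\ldots\wedge\theta_j\wedge v, \]
where $\theta_1,\ldots,\theta_j\in N^\ast_\F(W)$ and $v$ is smooth with compact
support in $W$. We call $\F$ \textbf{strongly numerically trivial} if $(NT)_u$
holds for all elementary forms $u$, whether or not $W$ meets $\Sing\F$.
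\end{Def}

\noindent Here is the corrected bound. Parts (b) and (c) keep the original
definition.

\begin{thm}\label{bound-thm}
Let $\F$ be any foliation of codimension $q$ which is numerically trivial for
$\alpha$. Then $\nu(\alpha)\leq q$ in each of the following cases:
\begin{itemize}
\item[(a)] $\F$ is strongly numerically trivial;
\item[(b)] $\Sing\F$ is empty or has codimension $\geq q+2$;
\item[(c)] $\rk\F\leq1$.
\end{itemize}
\end{thm}

\noindent So Eckl's statement holds for isolated singularities, in particular
on surfaces. The foliations of Theorem~\ref{counter-thm} have rank $2$ and
$\codim\Sing\F=q+1$, so the numbers in (b) and (c) are sharp.

\noindent The second main result \cite[Thm.~0.8]{Eck05} is true without any
change, and it remains true for the stronger notion:

\begin{thm}\label{Iitaka-thm}
Let $L$ be a pseudo-effective line bundle on $X$ with $\kappa(X,L)=\nu(L)$. The
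foliation induced by the Kodaira-Iitaka fibration of $L$ is strongly
numerically trivial and contains every numerically trivial foliation. In
particular it is the numerically trivial foliation of $L$.
\end{thm}

\noindent Eckl's criterion for non-abundance therefore survives. If some
numerically trivial foliation of $L$ is maximal for inclusion and does not come
from a meromorphic map, then $\kappa(X,L)<\nu(L)$.

\noindent Most of \cite{Eck05} is devoted to the union of two foliations and to
the Key Lemma \cite[Thm.~2.5]{Eck05}, which is meant to produce the numerically
trivial foliation. We need neither, and in fact the Key Lemma fails
(Prop.~\ref{key-prop}). We do keep two of Eckl's ideas: in degree $p>q$ the
algebraic condition on test forms is void, and numerical triviality can be
detected by a transversal current together with the Cauchy-Schwarz inequality.
The new ingredient in Theorem~\ref{Iitaka-thm} is the choice of that current,
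an integral of $\omega$ along the fibers. Our examples are modelled on the
ruled surface of Serre studied in \cite[Ex.~1.7]{DPS94}; Cao and H\"oring
\cite{CH23} determine the positive $(1,1)$-currents for related extensions of
trivial bundles. Lehmann \cite{Leh14} has rebuilt the reduction map of
\cite[\S4]{Eck05} algebraically, correcting some of the arguments for it.

\section{Singular Foliations}

\noindent We need two facts of linear algebra. Throughout,
$dd^c=\frac{i}{2\pi}\partial\overline\partial$, and $A(\xi)$ is the value on a
tangent vector $\xi$ of the hermitian form attached to a real $(1,1)$-form $A$.
The foliation induced by a meromorphic map $f$ is the saturated subsheaf of
$T_X$ which generically equals $\ker df$.

\begin{lem}\label{test-lem}
The test forms for $\F$ are the finite sums of forms which are elementary over
open subsets of $X-\Sing\F$.
\end{lem}
\begin{proof}
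Elementary forms annihilate $\Lambda^{p,p}N^\ast_\F$ because $j+p>q$. For the
converse, a partition of unity reduces us to a chart in which $N^\ast_\F$ is
spanned by the $dz_a$ with $a\in N$, where $|N|=q$. If
$dz_I\wedge d\overline z_J$ occurs in a test form, the complement of $I$ or of
$J$ is not contained in $N$. These complements have $p$ elements, so $I$ or $J$
contains at least $q+1-p$ elements of $N$.
\end{proof}

\begin{lem}\label{CS-lem}
Let $A,S$ be semipositive $(1,1)$-forms at a point of $X$. Let
$u=\theta_1\wedge\ldots\wedge\theta_j\wedge v$ have bidegree $(n-p,n-p)$, where
the $\theta_a$ are $(1,0)$-forms with $i\theta_a\wedge\overline\theta_a\leq S$.
Identifying top degree forms with numbers by means of $\omega^n$, we have
\[ |A^p\wedge u|^2\leq C_n|v|^2\,(A^p\wedge S^j\wedge\omega^{n-p-j})\,
   (A^p\wedge\omega^{n-p}). \]
\end{lem}
\begin{proof}
We may assume that $v=e_I\wedge\overline e_J$ for an orthonormal coframe
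$(e_a)$. The hermitian form
$(a,b)\mapsto i^{(n-p)^2}A^p\wedge a\wedge\overline b$ on $(n-p,0)$-forms is
semipositive. Apply the Cauchy-Schwarz inequality to
$a=\theta_1\wedge\ldots\wedge\theta_j\wedge e_I$ and $b=e_J$, and use that a
product of semipositive $(1,1)$-forms increases with each factor.
\end{proof}

\section{Numerically Trivial Foliations}

\noindent For $\eps\geq0$ let
\[ \A_\eps=\{T_{ac}+\eps\omega:\ T\in\alpha[-\eps\omega]\}, \]
with no condition on the singularities of $T$. This is a convex set of
semipositive forms. For a bounded measurable $(n-p,n-p)$-form $u$ put
\[ \|u\|=\limsup_{\eps\downarrow0}\ \sup_{A\in\A_\eps}\int_X|A^p\wedge u|. \]
The value of $\|u\|$ does not change if we only admit currents with analytic
singularities. Indeed, by Demailly's regularization theorem in the form
\cite[Thm.~2.6, Cor.~2.7]{Bou02}, for every $T\in\alpha[-\eps\omega]$ there are
$T_k\in\alpha[-(\eps+\eps_k)\omega]$ with analytic singularities such that
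$\eps_k\downarrow0$ and $T_{k,ac}\to T_{ac}$ almost everywhere, and Fatou's
lemma applies. Thus $(NT)_u$ means $\|u\|=0$, and $m_p=\|\omega^{n-p}\|$.

\noindent The moving intersection numbers used in \cite{Eck05} allow $p$
different currents in Def.~\ref{nu-def}. This gives the same $\nu(\alpha)$,
because $\A_\eps$ is convex and
$A_1\wedge\ldots\wedge A_p\leq(A_1+\ldots+A_p)^p$. The next lemma is standard.

\begin{lem}\label{mass-lem}
Let $A=T_{ac}+\eps\omega$, where $T\in\alpha[-\eps\omega]$ has analytic
singularities, and let $1\leq p\leq n$. Then $A^p$ is a closed positive
current, and for every product $b$ of $n-p$ nef classes
\[ \{A^p\}\cdot b\ \leq\ \{A^{p-1}\}\cdot(\alpha+\eps\omega)\cdot b. \]
All $m_p$ are finite, and $m_p>0$ exactly for $p\leq\nu(\alpha)$.
\end{lem}
\begin{proof}
On a suitable modification $\mu$ we have $\mu^\ast(T+\eps\omega)=\beta+[D]$,
with $\beta$ smooth, closed and semipositive and $D$ an effective real divisor.
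Then $A^p=\mu_\ast\beta^p$, and the right side of the inequality exceeds the
left by $\int_D\beta^{p-1}\wedge\mu^\ast b\geq0$. If $C\omega-\alpha$ is a
K\"ahler class, the case $b=\omega^{n-p}$ gives $m_p\leq Cm_{p-1}$.
\end{proof}

\begin{lem}\label{kernel-lem}
If $\G$ is numerically trivial, every $S\in\A_0$ vanishes almost everywhere on
the vectors tangent to $\G$. If moreover $\alpha=c_1(L)$ and
$f=[s_0:\ldots:s_k]$ is given by sections of $mL$, then $\G$ is contained in
the foliation induced by $f$.
\end{lem}
\begin{proof}
Let $\partial/\partial z_a$ be tangent to the leaves in a foliation chart, and
let $\chi\geq0$ be a cut-off function there. Then
$u=\chi\bigwedge_{b\neq a}i\,dz_b\wedge d\overline z_b$ is a test form. Since
$S+\eps\omega\in\A_\eps$ we get $\int S\wedge u\leq\|u\|=0$, so
$S(\partial/\partial z_a)=0$ almost everywhere. As $S\geq0$, the first claim
follows.

\noindent The positive current $\frac1m dd^c\log\sum|s_a|^2\in c_1(L)$ has
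absolutely continuous part $\frac1m f^\ast\omega_{FS}$. Hence
$\G\subset\ker df$ generically, which suffices because the foliation induced by
$f$ is saturated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound-thm}]
Suppose that $\nu(\alpha)>q$, so that $q<n$ and $m_{q+1}>0$. We show that none
of (a), (b), (c) holds.

\noindent By \cite[Prop.~4.7, Thm.~4.8]{Bou02}, $m_n$ is the volume of
$\alpha$, and a class of positive volume contains a K\"ahler current. Since
$\F\neq0$, Lemma~\ref{kernel-lem} rules out such a current. Hence
$q+1\leq n-1$, and (c) fails.

\noindent For $p=q+1$ we have $j=0$, so $\omega^{n-q-1}$ is elementary over
$X$. As $\|\omega^{n-q-1}\|=m_{q+1}>0$, (a) fails.

\noindent Finally choose $\eps_k\to0$ and $A_k\in\A_{\eps_k}$, coming from
currents with analytic singularities, such that the mass of $A_k^{q+1}$ tends
to $m_{q+1}$. A subsequence of $(A_k^{q+1})$ converges weakly to a closed
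positive current $\Theta\neq0$. If $\chi$ is smooth with compact support in
$X-\Sing\F$, then $\chi\omega^{n-q-1}$ is a test form. So $\Theta$ is supported
in $\Sing\F$. A nonzero closed positive current of bidimension $(d,d)$ cannot
be supported in an analytic set of dimension $<d$ \cite[III.2]{Dem12}. Hence
$\Sing\F$ has a component of codimension $\leq q+1$, and (b) fails.
\end{proof}

\section{The Transversality Lemma}

\noindent The following version of \cite[Thm.~3.1]{Eck05} will give both
Theorem~\ref{Iitaka-thm} and Theorem~\ref{counter-thm}. Say that $S\in\A_0$ is
\textbf{transversal} to $\F$ on an open set $U$ if for all open $W\subset U$,
all $\theta\in N^\ast_\F(W)$ and all compact $K\subset W$ there is a constant
$C$ with $i\theta\wedge\overline\theta\leq CS$ almost everywhere on $K$.

\begin{thm}[Transversality Lemma]\label{trans-thm}
Let $\F$ be a foliation of codimension $q$, and let $U\subset X$ be open.
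Assume that
\begin{itemize}
\item[(i)] $\|\mathbf{1}_K\,\omega^{n-p}\|=0$ for $q<p\leq n$ and all compact
$K\subset U$, and
\item[(ii)] some $S\in\A_0$ is transversal to $\F$ on $U$.
\end{itemize}
Then $\|u\|=0$ whenever $u$ is elementary over an open subset of $U$.
\end{thm}
\begin{proof}
For $p>q$ this follows from (i). Let $p\leq q$ and
$u=\theta_1\wedge\ldots\wedge\theta_j\wedge v$ with $j=q+1-p$, and let $K$ be
the support of $v$. If $q=n$ then $j>n-p$ and $u=0$. Otherwise
Lemma~\ref{CS-lem}, H\"older's inequality and $A^p\wedge S^j\leq(A+S)^{q+1}$
give
\[ \Big(\int_X|A^p\wedge u|\Big)^2\leq
   C\int_K\Big(\frac{A+S}{2}\Big)^{q+1}\wedge\omega^{n-q-1}\cdot
   \int_XA^p\wedge\omega^{n-p} \]
for all $A\in\A_\eps$, with $C$ independent of $A$ and $\eps$. Since
$(A+S)/2\in\A_{\eps/2}$, we conclude that
$\|u\|^2\leq C\,\|\mathbf{1}_K\,\omega^{n-q-1}\|\,m_p=0$.
\end{proof}

\noindent For the Kodaira-Iitaka fibration, \cite{Eck05} uses the pull back of
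the Fubini-Study form. This form need not be transversal, even at regular
points of the foliation: it vanishes along a multiple fiber of a map to a
curve. We use a different current on the base.

\begin{lem}\label{fiber-lem}
Let $\alpha=c_1(L)$, and let $s_0,\ldots,s_k\in H^0(X,mL)$ define a dominant
map $f:X\dashrightarrow\PP^k$ with $0<k<n$. Then some $S\in\A_0$ is transversal
on all of $X$ to the foliation $\F$ induced by $f$.
\end{lem}

\noindent The proof rests on the mean value inequality. Let $\mu$ be a proper
holomorphic map from an $r$-dimensional manifold $M'$ to a ball
$B(x,\rho)\subset\CC^n$, immersive at a point $w$ over $x$. Then every
holomorphic function $h$ on $M'$ satisfies
\begin{equation}\label{mean-eq}
 |h(w)|^2\leq C_r\,\rho^{-2r}\int_{M'}|h|^2\,\mu^\ast(dd^c|z|^2)^r.
\end{equation}
Indeed, for a positive current $\Sigma$ of bidimension $(r,r)$ with
$dd^c\Sigma\geq0$, the ratio $t^{-2r}\int_{B(x,t)}\Sigma\wedge(dd^c|z|^2)^r$
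increases with $t$ \cite{Sko82}. Take $\Sigma=\mu_\ast(|h|^2)$ and let
$t\to0$.

\begin{proof}[Proof of Lemma~\ref{fiber-lem}]
Put $r=n-k$. Choose a modification $\mu:\widehat X\to X$ with $\widehat X$
smooth and $\hat f=f\circ\mu$ holomorphic, and set
\[ R=\hat f_\ast(\mu^\ast\omega^{r+1}). \]
This is a nonzero closed positive $(1,1)$-current on $\PP^k$, smooth on the
Zariski open set $V$ of regular values of $\hat f$. Write
$R=c(\omega_{FS}+dd^c\psi)$ with $c>0$. The function
$\Psi(Z)=\log|Z|^2+\psi([Z])$ is plurisubharmonic on $\CC^{k+1}$. So
$\frac1m dd^c\Psi(s_0,\ldots,s_k)$ is a positive current in $c_1(L)$, and its
absolutely continuous part $S=\frac{1}{cm}f^\ast R$ lies in $\A_0$.

\noindent Let $y\in V$, $\tau\in T_y\PP^k$ and $M=\hat f^{-1}(y)$. For
$w\in M$ let $\ell(w)$ be the least $\mu^\ast\omega$-length of a lift of $\tau$
to $T_w\widehat X$. A shortest lift is orthogonal to $M$, so integration along
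the fiber gives
\begin{equation}\label{R-eq}
 R(\tau)=(r+1)\int_M\ell^2\,\mu^\ast\omega^r.
\end{equation}

\noindent Now let $\theta\in N^\ast_\F(W)$ and let $K\subset W$ be compact. We
may assume that $W$ is a chart containing the closed $\rho$-neighborhood $K'$
of $K$. For almost every $x\in K$, the map $\mu$ is an isomorphism near $x$ and
$y=f(x)\in V$. Let $\xi\in T_xX$ and $\tau=df(\xi)$. By continuity
$\mu^\ast\theta$ vanishes on $\ker d\hat f$ wherever $\hat f$ is a submersion.
Its value on a lift of $\tau$ is therefore independent of the lift, and defines
a holomorphic function $h$ on $M\cap\mu^{-1}(W)$. This function equals
$\theta(\xi)$ over $x$, and $|h|\leq\ell\cdot\sup_{K'}|\theta|$ over $K'$. By
\eqref{mean-eq} and \eqref{R-eq},
\[ |\theta(\xi)|^2\leq C\int_{M\cap\mu^{-1}B(x,\rho)}|h|^2\,\mu^\ast\omega^r
   \leq C'R(\tau)=C'cm\,S(\xi), \]
with constants independent of $x$ and $\xi$.
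\end{proof}

\begin{rem}
For Def.~\ref{NT-def} only foliation charts $W$ matter. There the ordinary mean
value inequality on the plaque through $x$ can replace \eqref{mean-eq}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{Iitaka-thm}]
Put $k=\kappa(X,L)=\nu(L)$. Composing the Kodaira-Iitaka map with a generically
finite linear projection, we get a dominant map $f:X\dashrightarrow\PP^k$,
given by sections of some $mL$, which induces the same foliation $\F$. By
Lemma~\ref{kernel-lem}, $\F$ contains every numerically trivial foliation.

\noindent If $k=n$, all elementary forms are zero. Otherwise apply
Theorem~\ref{trans-thm} with $U=X$ and $q=k$. Condition (i) holds because
$m_p=0$ for $p>\nu(L)$. Condition (ii) is Lemma~\ref{fiber-lem} for $k>0$, and
is trivial for $k=0$, where $N^\ast_\F=0$. So $\F$ is strongly numerically
trivial, and by Lemma~\ref{test-lem} it is numerically trivial.
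\end{proof}

\section{Counterexamples}

\noindent Let $B$ be a compact Riemann surface of genus $g\geq1$ with universal
cover $\widetilde B$. Integrating a basis of the holomorphic $1$-forms gives a
map $h:\widetilde B\to\CC^g$ with $h(az)=h(z)+c(a)$ for $a\in\pi_1(B)$. Write
$\langle y,c\rangle=\sum y_j\overline c_j$. For $y\in\CC^g-\{0\}$ the
holomorphic function $h_y=\langle h,y\rangle$ is not constant. Let $\pi_1(B)$
act on $\widetilde B\times\CC\times\CC^g$ by
\[ a\cdot(z,x,y)=(az,\ x+\langle y,c(a)\rangle,\ y). \]
The action is holomorphic, and linear in $(x,y)$. Hence
\[ X=(\widetilde B\times\PP^g)/\pi_1(B) \]
is a projective manifold of dimension $n=g+1$, and $\mathcal{O}(1)$ descends to
a line bundle $L$ on $X$. Put $\alpha=c_1(L)$.

\noindent The coordinates $y_1,\ldots,y_g$ are sections of $L$. They cut out
transversally a curve $\Gamma\cong B$, and define a submersion
$f=[y]:X-\Gamma\to\PP^{g-1}$. The coordinate $x$ trivializes $L_{|\Gamma}$. So
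\begin{equation}\label{int-eq}
 \alpha^{n-1}=\{\Gamma\},\qquad \alpha^n=\alpha\cdot\Gamma=0.
\end{equation}
The function $\sigma=x-\langle y,h(z)\rangle$ is invariant under $\pi_1(B)$.
For $\delta>0$ we thus get smooth representatives of $\alpha$,
\[ \gamma_\delta=dd^c\log\left(|y|^2+\delta^2|\sigma|^2\right). \]
The form $\eta=dd^c|h|^2$ also descends to $X$.

\begin{lem}\label{curv-lem}
We have $\gamma_\delta\geq-\delta^2\eta$. The bundle $L$ is nef, and
$\nu(L)=n-1$.
\end{lem}
\begin{proof}
We check the inequality over a point $z_0\in\widetilde B$. Replacing $h$ by
$h-h(z_0)$ and $x$ by $x-\langle y,h(z_0)\rangle$, we may assume that
$h(z_0)=0$. Expanding the squares shows that $|y|^2+\delta^2|\sigma|^2=Q+E$,
where
\[ Q=\delta^2|x|^2+|y-\delta^2xh|^2,\qquad
   E=\delta^2|\langle h,y\rangle|^2-\delta^4|x|^2|h|^2. \]
Since $Q$ is the squared norm of a holomorphic map, $dd^c\log Q\geq0$. The term
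$E$ vanishes to second order along $z=z_0$, so in $dd^cE$ only derivatives of
$h$ contribute there. Over $z_0$ we obtain
\[ \gamma_\delta=dd^c\log Q+\frac{dd^cE}{Q}\ \geq\
   -\frac{\delta^4|x|^2}{Q}\,\eta\ \geq\ -\delta^2\eta. \]
Thus $L$ is nef. Taking $T=\gamma_\delta$ in Def.~\ref{nu-def} gives
$m_{n-1}\geq\alpha^{n-1}\cdot\omega>0$, while repeated use of
Lemma~\ref{mass-lem} gives $m_n\leq\alpha^n=0$.
\end{proof}

\noindent The negative part of $\gamma_\delta$ is so small that Fatou's lemma
still applies after division by $\delta^2$. This yields

\begin{prop}\label{rigid-prop}
A closed positive current $\Theta$ of bidimension $(1,1)$ on $X$ with
$\alpha\cdot\{\Theta\}\leq0$ is a multiple of $[\Gamma]$.
\end{prop}
\begin{proof}
By the Skoda-El Mir theorem and the support theorem \cite[III.2]{Dem12},
$\mathbf{1}_\Gamma\Theta$ is a constant multiple of $[\Gamma]$. In view of
\eqref{int-eq} we may subtract it. So assume that $\Theta$ has no mass on
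$\Gamma$. Then $\int_{X-\Gamma}\Theta\wedge\gamma_\delta\leq0$ for all
$\delta>0$, and we must show that $\Theta=0$.

\noindent Let $\lambda$ be the trace measure of $\Theta$. There are measurable
vector fields $\xi_1,\ldots,\xi_n$ with $\sum|\xi_a|^2=1$ such that
$\Theta\wedge\beta=\sum_a\beta(\xi_a)\,\lambda$ for all real $(1,1)$-forms
$\beta$. On $X-\Gamma$ we have
\[ \gamma_\delta=f^\ast\omega_{FS}+dd^c\log(1+\delta^2s),\qquad
   s=|\sigma|^2/|y|^2. \]
Let $\delta\to0$. Lemma~\ref{curv-lem} and Fatou's lemma give
$\int\Theta\wedge f^\ast\omega_{FS}\leq0$. So $\lambda$-almost everywhere the
$\xi_a$ are tangent to the fibers of $f$. It follows that
$\delta^{-2}\gamma_\delta(\xi_a)\to dd^cs(\xi_a)$. These functions are bounded
below by $-\eta(\xi_a)$, and a second application of Fatou's lemma gives
\[ \int_{X-\Gamma}\sum_a dd^cs(\xi_a)\,d\lambda\leq0. \]

\noindent On a fiber of $f$ we may take $y$ to be a fixed unit vector and use
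$(z,x)$ as coordinates. There $s=|x-\overline{h_y(z)}|^2$. The mixed term
$-2\,\mathrm{Re}(xh_y)$ is pluriharmonic, so on the fiber
\[ dd^cs=dd^c|x|^2+dd^c|h_y|^2. \]
Therefore $dx(\xi_a)=dh_y(\xi_a)=0$ almost everywhere. This says that the
$\xi_a$ are tangent to the horizontal curves $\widetilde B\times\{[x:y]\}$, and
that in $X-\Gamma$ the support of $\Theta$ lies in the closed set
$\{h_y'(z)=0\}$.

\noindent In local product coordinates $(z,w)$ on $\widetilde B\times\PP^g$,
the current $\Theta$ is thus a measure times
$\bigwedge_j i\,dw_j\wedge d\overline w_j$. Since $\Theta$ is closed, this
measure is independent of $z$, and its support is a union of horizontal disks.
But on a horizontal disk outside $\Gamma$ the zeros of $h_y'$ are isolated.
Hence $\Theta=0$.
\end{proof}

\begin{cor}\label{limit-cor}
If $u$ is a smooth semipositive $(1,1)$-form on $X$ with $\int_\Gamma u=0$,
then $\|u\|=0$.
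\end{cor}
\begin{proof}
Choose $\eps_k\to0$ and $A_k\in\A_{\eps_k}$, coming from currents with analytic
singularities, such that $\int A_k^{n-1}\wedge u\to\|u\|$. By
Lemma~\ref{mass-lem} we may assume that $A_k^{n-1}$ converges weakly to a
closed positive current $\Theta$. As $\alpha$ is nef, the same lemma gives
\[ \alpha\cdot\{A_k^{n-1}\}\leq\alpha\cdot(\alpha+\eps_k\omega)^{n-1}
   \longrightarrow\alpha^n=0. \]
So $\Theta$ is a multiple of $[\Gamma]$, and $\|u\|=\int\Theta\wedge u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter-thm}]
Take $g=n-1\geq2$, and let $\F$ be the foliation induced by $f$. It has
codimension $q=n-2$ and is regular on $U=X-\Gamma$. In the coordinates $(z,y)$
of the chart $x=1$, its tangent planes are spanned by $\partial/\partial z$ and
$\sum y_j\,\partial/\partial y_j$. They have no limit at any point of $\Gamma$,
so $\Sing\F=\Gamma$.

\noindent We apply Theorem~\ref{trans-thm} on $U$. Condition (i) holds for
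$p=n$ because $m_n=0$. For $p=n-1$ it follows from Corollary~\ref{limit-cor}
with $u=\chi\omega$, where $\chi\geq\mathbf{1}_K$ is a smooth function
vanishing on $\Gamma$. Condition (ii) holds with
$S=(dd^c\log|y|^2)_{ac}=f^\ast\omega_{FS}$, because $f$ is a submersion on $U$.
By Lemma~\ref{test-lem}, $\F$ is numerically trivial. By
Lemma~\ref{kernel-lem} it contains every numerically trivial foliation. Finally
$L$ is nef with $\nu(L)=n-1$ by Lemma~\ref{curv-lem}.
\end{proof}

\begin{rem}\label{mass-rem}
According to \cite[Thm.~2.6]{Eck05}, $\|\mathbf{1}_W\,\omega^{n-p}\|$ tends to
$0$ when $W$ shrinks to a linear subspace of a chart. For $p=n-1$ this fails
along $\Gamma$, since the forms $(\gamma_\delta+C\delta^2\omega)^{n-1}$, with
$C\omega\geq\eta$, converge to $[\Gamma]$ by Prop.~\ref{rigid-prop} and
\eqref{int-eq}. For $p=1$ it already fails on $\PP^n$, where the K\"ahler forms
$dd^c\log(|z_0|^2+\delta^2|z|^2)$ converge to a hyperplane.
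\end{rem}

\noindent For $g=1$ we recover the surface of \cite[Ex.~1.7]{DPS94}. It shows
why Theorem~\ref{bound-thm} is stated for arbitrary numerically trivial
foliations.

\begin{prop}\label{key-prop}
For $g=1$ there are infinitely many strongly numerically trivial foliations of
rank $1$ on $X$, and no numerically trivial foliation contains two of them.
\end{prop}
\begin{proof}
The meromorphic form $d(x/y)$ and the holomorphic form $dh$ descend to $X$. For
$b\in\CC$ let $\G_b$ be the foliation defined by $d(x/y)=b\,dh$. In the
coordinate $t=y/x$ it is given by $dt+bt^2dh=0$. So $\G_b$ is nonsingular and
$\Gamma=\{t=0\}$ is a leaf. If $\theta$ is a local section of $N^\ast_{\G_b}$
and $\chi\geq0$ is a cut-off function, Corollary~\ref{limit-cor} gives
$\|\chi\,i\theta\wedge\overline\theta\|=0$. By Lemma~\ref{CS-lem} with
$S=i\theta\wedge\overline\theta$ and H\"older's inequality,
$\|\theta\wedge v\|=0$ for every elementary form $\theta\wedge v$. Thus each
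$\G_b$ is strongly numerically trivial. The only foliation containing two of
them is $T_X$. For $T_X$ the form $\omega$ is a test form, and
$\|\omega\|=m_1>0$.
\end{proof}

\end{document}
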